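\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VPnb}{\mathsf{VP}_{\mathrm{nb}}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\VQP}{\mathsf{VQP}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\DLT}{\mathsf{DLOGTIME}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Tree}{\operatorname{Tree}}
\newcommand{\size}{\operatorname{size}}
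\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}

\title{Lower Bounds beyond Quasi-polynomial Size\\ from Succinct Hitting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Tengse proved, under the Generalized Riemann Hypothesis (GRH), that $\VP$-succinct hitting sets for $\VP$ force either $\VP\neq\VNP$ or a strong lower bound for $\NC^1$ against uniform $\TC^0$. The recently announced quasi-polynomial lower bounds for the permanent make the first alternative true outright.

We strengthen that alternative to the statement that the permanent has no circuits of quasi-polynomial size, with no loss in the second alternative. Our theorem needs only $\VNP$-succinct hitting sets. It does not assume GRH, because Liu's recent zero-free half-plane for Dedekind zeta functions suffices. It is one end of a trade-off, at whose other end the permanent needs fractionally exponential size.

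If the hitting sets also work against small circuits of unrestricted degree, we remove the second alternative altogether: the permanent then needs fractionally exponential size. All these results follow from upper bounds on annihilators of explicit maps in terms of the circuit size of the permanent.
\end{abstract}

\section{Introduction}

The question about the permanent is now a quantitative one. Two manuscripts of November 2026 announce that $\VP\neq\VNP$. We know them through the accounts in \cite{She26,Pru26}, where the lower bounds reported are quasi-polynomial, for instance $n^{\Omega((\log n)^{1/3})}$. Such bounds leave open the extended form of Valiant's conjecture, $\VNP\not\subseteq\VQP$, which says that the permanent has no circuits of size $2^{(\log n)^{O(1)}}$. This paper asks how much more hardness would follow from a natural proofs barrier. None of our proofs uses the announced separation.

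\subsection*{Algebraic Natural Proofs}

An \emph{equation} for a set of polynomials is a nonzero polynomial that vanishes on all their coefficient vectors. Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and Saraf~\cite{GKSS17} call an equation a \emph{natural proof} if its size and degree are polynomial in its number of variables. When a class has no natural proofs, its coefficient vectors form a hitting set for $\VP$. This hitting set is called \emph{succinct}, since each point is specified by a circuit far smaller than the point's length.

Kumar, Ramya, Saptharishi and Tengse~\cite{KRST22} showed that $2^{n^{\varepsilon}}$-hardness of the permanent gives $\VNP$-succinct hitting sets for $\VP$. We study the converse.

\subsection*{Succinct Hitting Sets}

We work over $\CC$ and use the following standard formulation.

\begin{definition}[Succinct hitting sets]\label{def:hs}
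Let $d(n)$ satisfy $n^{\gamma}\le d(n)\le n^{1/\gamma}$ for a constant $\gamma\in(0,1]$ and all large $n$. Put $N=\binom{n+d(n)}{n}$. Let $H_{\VP}(n,b)\subseteq\CC^N$ consist of the coefficient vectors of the $n$-variate polynomials of degree at most $d(n)$ and size at most $n^b$. Define $H_{\VNP}(n,b)$ likewise from the polynomials of degree at most $d(n)$ of the form $\sum_{\vy\in\bits^{\ell}}g(\vx,\vy)$, where $\ell,\size(g),\deg(g)\le n^b$.

For $\mathcal C\in\{\VP,\VNP\}$, we say that \emph{$\mathcal C$-succinct hitting sets exist for $\VP$} if the following holds for some such $d$. For every $a$ there is a $b$ such that, for infinitely many $n$, no nonzero polynomial of size and degree at most $N^a$ vanishes on $H_{\mathcal C}(n,b)$. If this holds with the size bound $N^a$ alone, we say that they exist \emph{for $\VPnb$}.
\end{definition}

A succinct hitting set generator gives such a hitting set by ranging over its seeds. A $\VP$-succinct hitting set is in particular $\VNP$-succinct. Our starting point is the main theorem of Chatterjee and Tengse.

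\begin{theorem}[\cite{CT23}]\label{thm:CT}
Assume GRH, and suppose that $\VP$-succinct hitting sets exist for $\VP$. Then $\VP\ne\VNP$, or else for each $\ell(m)=o(1)$ some function in uniform $\NC^1$ has no $\DLT$-uniform constant-depth threshold circuits of size $\exp(\exp((\log m)^{\ell(m)}))$.
\end{theorem}

Their theorem has a further clause on $\VNP$-natural proofs, which we leave as it is. Once $\VP\neq\VNP$ is known, Theorem~\ref{thm:CT} holds without its hypothesis. An improvement therefore has to make the first alternative quantitatively stronger.

\subsection{Our contributions}

\subsubsection*{Lower Bounds from Succinct Hitting Sets}

Let $\Tree_h$ be the function on $m=2^h$ bits computed by the complete binary tree with alternating layers of AND and OR gates. It lies in uniform $\NC^1$. As in \cite{CT23}, $\DLT$-uniformity is measured in the size of the circuit.

\begin{restatable}[Main theorem]{theorem}{MainThm}\label{thm:main}
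If $\VNP$-succinct hitting sets exist for $\VP$, then one or both of the following hold.
\begin{enumerate}
\item The permanent has no circuits of quasi-polynomial size, that is, $\VNP\not\subseteq\VQP$.
\item There is a $\delta>0$ such that, for every $k\ge1$, every $\DLT$-uniform family of depth-$k$ threshold circuits for the AND-OR tree has size greater than $\exp(\exp((\log m)^{\delta^k}))$ for infinitely many $m$.
\end{enumerate}
\end{restatable}

\begin{remark}\label{rem:grh}
We make two comments on this statement.
\begin{enumerate}
\item Its hypothesis is implied by that of Theorem~\ref{thm:CT}, and each of its alternatives implies the corresponding one there. The first alternative does not follow from any quasi-polynomial lower bound.
\item In place of GRH, all our results use a theorem from a recent preprint of Liu~\cite{Liu26}, quoted as Theorem~\ref{thm:liu}. It enters only in Lemma~\ref{lem:prime}, and it is a consequence of GRH. Under the assumptions of \cite{CT23}, our results are therefore independent of that preprint.
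\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} is a special case of a trade-off. Write
\[
\pi(n)=\size(\Per_n),
\]
and let $\pi^{[j]}$ be the $j$-fold iterate of $\pi$. Let $\tau_k(h)$ be the least $t\ge h$ such that $\Tree_h$ has a threshold circuit of depth at most $k$ whose wiring is described by a boolean circuit of size at most $t$ (Definition~\ref{def:thr}). If there is no such $t$, we put $\tau_k(h)=\infty$, with $\pi(\infty)=\infty$.

\begin{restatable}[Trade-off]{theorem}{TradeThm}\label{thm:trade}
There is an absolute constant $c$ with the following property. If $\VNP$-succinct hitting sets exist for $\VP$, then for some $\varepsilon>0$ and infinitely many $h$,
\[
\pi^{[ck]}\bigl(\tau_k(h)\bigr)>2^{h^{\varepsilon}}\qquad\text{for all }k\ge1.
\]
\end{restatable}

Call the permanent \emph{fractionally exponentially hard} if, for some fixed $j$, we have $\pi^{[j]}(n)>2^n$ for infinitely many $n$. The case $j=2$ is half-exponential hardness; see \cite{MVW99} for this scale. Such hardness rules out quasi-polynomial size, and also larger sizes such as $\exp(\exp((\log\log n)^{O(1)}))$.

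\begin{restatable}{corollary}{FracCor}\label{cor:frac}
If $\VNP$-succinct hitting sets exist for $\VP$, then the permanent is fractionally exponentially hard, or the AND-OR tree has no $\DLT$-uniform constant-depth threshold circuits of quasi-polynomial size.
\end{restatable}

\subsubsection*{Removing the Boolean Alternative}

For hitting sets against circuits of unrestricted degree, threshold circuits disappear from the conclusion.

\begin{restatable}[Hardness of the permanent]{theorem}{NbThm}\label{thm:nb}
There is an absolute constant $c$ with the following property. If $\VNP$-succinct hitting sets exist for $\VPnb$, then $\pi^{[c]}(n)>2^{n^{\varepsilon}}$ for some $\varepsilon>0$ and infinitely many $n$. In particular, the permanent is fractionally exponentially hard.
\end{restatable}

The proof applies the hypothesis only to polynomials whose degree is quasi-polynomial in $N$.

\subsubsection*{Annihilators of Explicit Maps}

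An \emph{annihilator} of a polynomial map $\cG$ is a nonzero polynomial $A$ with $A\circ\cG=0$. The next definition covers the universal maps for both $\VP$ and $\VNP$.

\begin{definition}[Explicit maps]\label{def:explicit}
Let $w\ge2$ and $1\le r,M,\Delta\le w$. A map $\cG=(g_1,\dots,g_M)$ with $g_i\in\ZZ[z_1,\dots,z_r]$ is \emph{$w$-explicit with parameters $(r,M,\Delta)$} if
\[
g_i=\sum_{v}\sigma(i,v)\,\vz^{\ve(i,v)},
\]
where $v$ ranges over all bit strings of some length, $\sigma(i,v)\in\{0,1,-1\}$, $|\ve(i,v)|\le\Delta$, and a boolean circuit of size at most $w$ computes $\sigma$ and $\ve$.
\end{definition}

\begin{restatable}[Upper bounds for annihilators]{theorem}{AnnThm}\label{thm:ann}
There is an absolute constant $c$ such that the following hold for every $w$-explicit map $\cG$ with parameters $(r,M,\Delta)$.
\begin{enumerate}
\item[(a)] If $2^M>(M\Delta+1)^r$, then $\cG$ has a multilinear annihilator whose size is at most $\pi^{[ck]}(\tau_k(w^c))$ for every $k\ge1$.
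\item[(b)] If $M>r$, then $\cG$ has an annihilator of degree at most $\Delta(\Delta+1)^r$ and size at most $\pi^{[c]}(w)$.
\end{enumerate}
\end{restatable}

\subsection{Proof Overview}

The proofs combine several existing techniques, which we credit as they arise.

\subsubsection*{Counting with the permanent}

A circuit for the permanent counts the satisfying assignments of a boolean circuit, but it returns the count as a complex number. To reuse the count we need its bits. B\"urgisser~\cite{Bur00}, building on Koiran~\cite{Koi96}, obtains them by reducing the constants of the circuit modulo a small prime, which he finds using GRH. Any fixed zero-free half-plane supplies such a prime, and Liu~\cite{Liu26}, extending \cite{OAI26}, has established one. Frei, Sofos and Widmer~\cite{FSW26} derive an effective Chebotarev theorem from a zero-free half-plane, and Baldwin and Sivek~\cite{BS26} apply it to decision problems. We prove the special case we need in the appendix.

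One round of counting then costs a bounded number of applications of $\pi$. So we can evaluate a very large threshold circuit with a short description one layer at a time, as in \cite{All99,CKK14}. With the circuits of \cite{HAB02}, this also handles exponentially long sums and products of polynomials, as in \cite{Bur09,KP11}.

\subsubsection*{Upper bounds on annihilators}

For Theorem~\ref{thm:ann}(a) we follow \cite{CT23}. A multilinear annihilator is a kernel vector of an exponentially large matrix, so its coefficients are computable in polynomial space. Each of their bits is thus the value of an AND-OR tree with easily computed leaves. We replace that tree by a threshold circuit and evaluate it as above.

For part (b) we perturb the map so that its fibres become finite, and take the leading coefficient of a characteristic polynomial. This is Canny's construction~\cite{Can90}. A classical trace formula~\cite{SS75,CDS96} expresses the result by boundedly many nested sums and products, so no AND-OR tree is needed. The closest earlier works here are those of Andrews, Garg and Schost~\cite{AGS26}, who compute resultants in the counting hierarchy, and of B\"urgisser~\cite{Bur26}, who derives hardness of the permanent from intractability of the Nullstellensatz. The insight that elimination needs only boundedly many rounds of counting is due to \cite{AGS26}. We give a direct proof of the form we use.

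\subsubsection*{Lower bounds from hitting sets}

As in \cite{CT23}, we evaluate a universal circuit at polynomially many points. This gives a $w$-explicit map, and the hitting property says that its annihilators have size greater than $2^{w^\varepsilon}$. Comparing with Theorem~\ref{thm:ann} gives the results.

\subsection{Open directions}

The statement one would most like is that succinct hitting sets for $\VP$ imply $\pi(n)>2^{n^\varepsilon}$ infinitely often, with no alternative. This would match the hardness assumed in \cite{KRST22}. We neither prove nor refute it. Two gaps remain.

\begin{itemize}
\item The annihilator in Theorem~\ref{thm:ann}(b) has exponential degree. The same size bound for an annihilator of polynomial degree, when $M$ is a large polynomial in $r$ and $\Delta$, would remove the boolean alternative from Corollary~\ref{cor:frac}. This is an interpolation problem on unstructured points. The related problem of Pad\'e approximation has no polynomial-size constant-depth algebraic circuits~\cite{Fer26}.
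\item Each round of counting is applied to the circuit produced by the previous round. Our bounds therefore concern an iterate of $\pi$. Can the rounds be merged into one?
\end{itemize}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} states the results we quote and develops the counting tools. Section~\ref{sec:ann} proves Theorem~\ref{thm:ann}, and Section~\ref{sec:lb} deduces the lower bounds. Appendix~\ref{sec:nt} contains the number theory.

\section{Preliminaries}\label{sec:prelim}

\begin{itemize}
\item We write $\size(f)$ for the least number of edges in an algebraic circuit for $f$. The circuit may use any complex constants, and its degree is unrestricted.
\item Boolean circuits have fan-in two. Their size counts all gates, including inputs.
\item For an exponent vector $\ve$, we put $|\ve|=\sum_i e_i$ and $\vx^{\ve}=\prod_i x_i^{e_i}$. The functions $\log$ and $\exp$ are to base two.
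\item Size parameters are at least $2$. Outside the introduction and Section~\ref{sec:lb}, all constants implied by $O(\cdot)$ are absolute.
\item The function $\pi$ is nondecreasing, since $\Per_n$ is a projection of $\Per_{n+1}$. Also $\pi(n)\ge n^2$ for $n\ge2$, since $\Per_n$ depends on $n^2$ variables. Hence $w^{O(1)}\le\pi^{[O(1)]}(w)$. We use this to absorb polynomial overheads.
\end{itemize}

\subsection{Universal Circuits and the Permanent}

The \emph{formal degree} of a leaf is $1$. At a sum gate it is the maximum over the children, and at a product gate it is their sum.

\begin{lemma}[Universal circuits, after \cite{Raz10}]\label{lem:univ}
For every $s$ there is a circuit $U(x_1,\dots,x_s,\vz)$ without constants, of size and formal degree $s^{O(1)}$, such that every polynomial in $x_1,\dots,x_s$ of size and degree at most $s$ equals $U(\vx,\zeta)$ for some complex vector $\zeta$.
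\end{lemma}

\begin{proof}
By homogenization, the homogeneous components of such a polynomial can be computed by linear combinations and at most $s'=O(s^3)$ products of homogeneous polynomials of positive degree. Let layer $1$ of $U$ consist of the $x_i$. For $2\le e\le s$ and $0<e'<e$, place $s'$ gates in layer $e$, each multiplying a linear combination of layer $e'$ by one of layer $e-e'$. Output a linear combination of all layers plus a constant term. Take every coefficient, and the constant term, to be a fresh $\vz$-variable. Layer $e$ has formal degree $3e-2$, and the homogenized circuit is a specialization of $U$.
\end{proof}

\begin{theorem}[\cite{Val79}]\label{thm:valiant}
If $g(\vx,\vy)$ has a formula of size $s$ and $\vy$ has at most $s$ variables, then the sum of $g(\vx,\vy)$ over all boolean $\vy$ is a projection of a permanent of order $s^{O(1)}$.
\end{theorem}

\subsection{Counting with Algebraic Circuits}

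The following is proved under GRH in \cite{Koi96,Bur00}. Appendix~\ref{sec:nt} proves it without GRH.

\begin{restatable}{proposition}{ModProp}\label{prop:mod}
Consider at most $2^w$ polynomial equations in at most $w$ unknowns, of degree at most $2^w$, with integer coefficients of at most $2^w$ bits. If they have a common complex solution, then they have a common solution in $\FF_p$ for some prime $p$ with $2^w<p\le2^{w^{O(1)}}$.
\end{restatable}

\begin{lemma}[Eliminating constants]\label{lem:const}
Let $a\le w$. Suppose that $f:\bits^a\to\{0,\dots,2^w\}$ agrees on $\bits^a$ with a polynomial of size at most $w$. Then the binary expansion of $f$ has a boolean circuit of size $w^{O(1)}$.
\end{lemma}

\begin{proof}
Convert the algebraic circuit to fan-in two and replace its constants by unknowns $\vy$. This gives a circuit $C(u,\vy)$ with $O(w)$ gates. The equations $C(u,\vy)=f(u)$, for $u\in\bits^a$, have a complex solution. By induction on the gates, their degrees and the bit lengths of their coefficients are $2^{O(w)}$. Proposition~\ref{prop:mod} gives a solution modulo a prime $p>2^w$ with $w^{O(1)}$ bits. Hard-wire $p$ and this solution, and evaluate $C$ modulo $p$. The result is $f(u)$, since $0\le f(u)<p$.
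\end{proof}

\begin{lemma}[One round of counting]\label{lem:count}
Let $\psi:\bits^a\to\bits$ have a boolean circuit of size $w$.
\begin{enumerate}
\item The polynomial $\Gamma_\psi=\sum_{e\in\bits^a}\psi(e)\prod_{i}\bigl(e_iX_i+(1-e_i)X_i'\bigr)$ has size at most $\pi^{[O(1)]}(w)$.
\item If the input is split as $e=(u,v)$, then $u\mapsto|\{v:\psi(u,v)=1\}|$ has a boolean circuit of size at most $\pi^{[O(1)]}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a boolean summation variable for each gate. Multiply together the constant-size polynomials that check the gates, the variable of the output gate, and $\prod_i(e_iX_i+(1-e_i)X_i')$. This is a formula of size $O(w)$. Every input has exactly one consistent assignment to the gates, so the boolean sum of the formula is $\Gamma_\psi$. Theorem~\ref{thm:valiant} gives the first part.

For the second part, substitute $(X_i,X_i')=(u_i,1-u_i)$ in the coordinates of $u$, and $(1,1)$ in those of $v$. The resulting polynomial equals the count at each boolean $u$. Apply Lemma~\ref{lem:const}.
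\end{proof}

\subsection{Explicit Objects}

Threshold circuits consist of inputs, constants, NOT gates, and AND, OR and majority gates of unbounded fan-in.

\begin{definition}[Descriptions of threshold circuits]\label{def:thr}
Name the gates of a threshold circuit by distinct bit strings of a common length. A \emph{description} is a boolean circuit deciding the following predicates: $v$ names a gate of a given type; $v'$ feeds into $v$; $v$ is input number $i$; $v$ is output number $j$. The numbers $i,j$ are written in binary.
\end{definition}

A $\DLT$-uniform family of size $T$ has descriptions of size polynomial in $\log T$, obtained by simulating the uniformity machine.

\begin{lemma}[Evaluating threshold circuits]\label{lem:thr}
Let $C$ be a threshold circuit of depth at most $k$, where $k\ge1$, with a description of size at most $t$. Let $\varphi(u,i)$ have a boolean circuit of size at most $t$. Then the function sending $(u,j)$ to output $j$ of $C$ on the input $(\varphi(u,i))_i$ has a boolean circuit of size at most $\pi^{[O(k)]}(t)$.
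\end{lemma}

\begin{proof}
We build circuits $V_l(u,v)$ that give the value of gate $v$ whenever $v$ has depth at most $l$. The value of a constant gate is read from its type. An input gate $v$ has value $1$ exactly when there is an $i$ such that $v$ is input number $i$ and $\varphi(u,i)=1$. So Lemma~\ref{lem:count} gives $V_0$.

Given $V_l$, use Lemma~\ref{lem:count} to count the gates $v'$ that feed into $v$, and those among them with $V_l(u,v')=1$. These two numbers and the type of $v$ determine $V_{l+1}(u,v)$ for internal gates. For leaves we keep $V_0$. A last round of counting tests whether some $v$ is output number $j$ and has $V_k(u,v)=1$. Each of the $k+2$ stages takes a size bound $S$ to $\pi^{[O(1)]}(S)$.
\end{proof}

\begin{definition}[Descriptions of polynomials]
Write an integer polynomial as $f=f^0-f^1$, where $f^0,f^1$ have nonnegative coefficients and disjoint supports. A \emph{description} of $f$ is a boolean circuit mapping $(\ve,\sigma,i)$ to bit $i$ of the coefficient of $\vx^{\ve}$ in $f^\sigma$. Each exponent and the position $i$ are given in binary, in input fields long enough for all values that occur. A description of a family $(f_u)_u$ also takes the bit string $u$ as input.
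\end{definition}

\begin{lemma}[From descriptions to circuits]\label{lem:desc}
If $f$ has a description of size $w$, then $\size(f)\le\pi^{[O(1)]}(w)$.
\end{lemma}

\begin{proof}
Let $\psi$ be the description. In $\Gamma_\psi$, set all primed variables to $1$. Substitute $x_j^{2^l}$ for the variable belonging to bit $l$ of $e_j$, the constant $-1$ for that of $\sigma$, and the constant $2^{2^l}$ for that of bit $l$ of $i$. The result is $f$. Repeated squaring computes the powers with $O(w)$ edges.
\end{proof}

\begin{lemma}[Long sums and products]\label{lem:closure}
If the family $(f_{u,v})_{u,v}$ has a description of size $w$, then $(\sum_vf_{u,v})_u$ and $(\prod_vf_{u,v})_u$ have descriptions of size at most $\pi^{[O(1)]}(w)$.
\end{lemma}

\begin{proof}
There are at most $w$ variables, and the sum and product have individual degrees below $2^{2w}$. So the substitution $x_j\mapsto X^{2^{2w(j-1)}}$ loses no information. On exponents it only concatenates padded bit strings.

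For fixed $u$, the list of the resulting univariate polynomials, written densely, has length $2^{w^{O(1)}}$. A circuit of size $w^{O(1)}$ computes any bit of the list from $u$ and its position. Iterated addition and iterated multiplication of densely written polynomials in $\ZZ[X]$ are in $\DLT$-uniform $\TC^0$~\cite{HAB02}. At our input length, these threshold circuits have depth $O(1)$ and descriptions of size $w^{O(1)}$. Apply Lemma~\ref{lem:thr}.
\end{proof}

We will also select between described families by an easy test on the index, re-index exponents, and extract the coefficient of a monomial in some of the variables. These operations only modify the inputs of descriptions or choose between their outputs, so they have polynomial overhead. In particular, a power $f^l$ with $l$ given in binary is a single product as in Lemma~\ref{lem:closure}: take the factor $f$ when $v<l$, and $1$ otherwise.

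\section{Upper Bounds for Annihilators}\label{sec:ann}

In this section we prove the following theorem.

\AnnThm*

\subsection{A multilinear annihilator}

\begin{proof}[Proof of part (a)]
Let $B$ be the integer matrix with rows indexed by $\zeta\in\{0,\dots,M\Delta\}^r$, columns indexed by $\ve\in\bits^M$, and entries $\cG(\zeta)^{\ve}$. It has more columns than rows. Suppose that $B\mathbf a=0$ with $\mathbf a\ne0$, and put $A=\sum_{\ve}a_{\ve}\vx^{\ve}$. Then $A\circ\cG$ has degree at most $M\Delta$ and vanishes on a grid with $M\Delta+1$ values in each coordinate. So $A$ is an annihilator.

We choose $\mathbf a$ as follows. Write the characteristic polynomial of $B^{\mathsf T}B$ as $X^jq(X)$ with $q(0)\ne0$. The matrix $B^{\mathsf T}B$ is real symmetric, and $q$ vanishes at its nonzero eigenvalues. Hence the integer matrix $q(B^{\mathsf T}B)$ is $q(0)$ times the orthogonal projection onto $\ker B$. Let $\mathbf a$ be its first nonzero column.

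The matrix $B$ has $2^{w^{O(1)}}$ entries. Each has $w^{O(1)}$ bits and is computable in space $w^{O(1)}$ from the circuit of Definition~\ref{def:explicit}. Characteristic polynomials and powers of integer matrices are computable in logspace-uniform $\NC$~\cite{Ber84,BCP83}, and so in space polylogarithmic in the input length. Thus one fixed polynomial-space algorithm, given the circuit and parameters of $\cG$ and a query $u=(\ve,\sigma,i)$, returns the bit that a description of $A$ must output.

Quantified boolean formulas are $\PSPACE$-complete~\cite{SM73}, and a formula with $h$ alternating quantifiers is $\Tree_h$ applied to the truth table of its quantifier-free part. Let $h=w^c$, where $c$ is a sufficiently large absolute constant, and pad with dummy quantifiers. We obtain a circuit $\varphi$ of size $h^{O(1)}$ such that the answer to $u$ is
\[
\Tree_h\bigl((\varphi(u,y))_{y\in\bits^h}\bigr).
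\]
Now apply Lemma~\ref{lem:thr} to a threshold circuit that attains $\tau_k(h)$. As $\tau_k(h)\ge h$, this gives a description of $A$ of size $\pi^{[O(k)]}(\tau_k(h))$. Lemma~\ref{lem:desc} gives a bound of the same form for $\size(A)$. The implied constant does not depend on $c$, so it is at most $c$ once $c$ is large enough.
\end{proof}

\subsection{An annihilator from a characteristic polynomial}

For part (b) we use only $g_1,\dots,g_r$ and $g:=g_{r+1}$. Put $E=\Delta+1$, $Q=E^r$ and $R=\ZZ[\lambda,x_1,\dots,x_r]$. Define
\[
F_i=z_i^E-\lambda\,(g_i(\vz)-x_i)\quad(1\le i\le r),\qquad \cA=R[\vz]/(F_1,\dots,F_r).
\]
In a graded order on the $\vz$-monomials, the $F_i$ are monic with pairwise coprime leading monomials $z_i^E$. They therefore form a Gr\"obner basis, and $\cA$ is a free $R$-module of rank $Q$. For $f\in\cA$, let $\mu_f$ denote multiplication by $f$. Put
\[
\chi=\det(x_{r+1}I-\mu_g)\in\ZZ[\lambda,x_1,\dots,x_{r+1}].
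\]

\begin{lemma}\label{lem:canny}
The leading coefficient $A(x_1,\dots,x_{r+1})$ of $\chi$ with respect to $\lambda$ annihilates $\cG$.
\end{lemma}

\begin{proof}
Since $\chi$ is monic in $x_{r+1}$, both $\chi$ and $A$ are nonzero. Fix $\zeta\in\CC^r$ and a complex number $\lambda\ne0$. Specialize $x_i=g_i(\zeta)-\zeta_i^E/\lambda$ for $i\le r$. Every $F_i$ then vanishes at $\zeta$. So evaluation at $\zeta$ is a nonzero linear functional on the specialized algebra, and it is a left eigenvector of $\mu_g$ with eigenvalue $g(\zeta)$. Therefore
\[
\chi\bigl(\lambda,\;g_1(\zeta)-\zeta_1^E/\lambda,\;\dots,\;g_r(\zeta)-\zeta_r^E/\lambda,\;g(\zeta)\bigr)=0.
\]
Divide by $\lambda^{\deg_\lambda\chi}$ and let $\lambda\to\infty$. This gives $A(\cG(\zeta))=0$.
\end{proof}

We compute $\chi$ from the traces of the powers of $\mu_g$. Consider formal Laurent series in $\vz$ over $R$ that have finitely many terms of total degree above any given bound. In this ring,
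\begin{equation}\label{eq:geom}
\frac1{F_i}=\sum_{l\ge0}\lambda^l(g_i-x_i)^l\,z_i^{-E(l+1)},
\end{equation}
and summand $l$ has $\vz$-degree at most $-E-l$. For $f\in R[\vz]$, let $\rho(f)$ be the coefficient of $(z_1\cdots z_r)^{-1}$ in $f/(F_1\cdots F_r)$. Let $J=\det(\partial F_i/\partial z_j)$, which has $\vz$-degree at most $r\Delta$. We include a proof of the following classical formula~\cite{SS75,CDS96}.

\begin{lemma}[Trace formula]\label{lem:trace}
For every $f\in R[\vz]$, we have $\Tr(\mu_f)=\rho(fJ)$.
\end{lemma}

\begin{proof}
The series $\prod_{j\neq i}F_j^{-1}$ contains no negative power of $z_i$. So $\rho$ vanishes on multiples of $F_i$, and defines an $R$-linear functional on $\cA$. Comparing degrees in \eqref{eq:geom} shows that, among the monomials of degree at most $r\Delta$, the functional $\rho$ is $1$ on $(z_1\cdots z_r)^\Delta$ and $0$ on all others.

By telescoping, write $F_i(\vz)-F_i(\vz')=\sum_jB_{ij}(\vz,\vz')(z_j-z_j')$, where
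\[
B_{ij}=\delta_{ij}\,\frac{z_i^E-(z_i')^E}{z_i-z_i'}+(\text{terms of degree less than $\Delta$ in }\vz,\vz').
\]
Let $\beta=\det(B_{ij})$. Then $\beta(\vz,\vz)=J$. Also $\beta$ has degree at most $r\Delta$, and its coefficient of $(z_1'\cdots z_r')^\Delta$ is $1$. Applying $\rho$ to $\beta$ in the variables $\vz'$ therefore gives $1$.

Multiplying by the adjugate of $(B_{ij})$ shows that $(z_j-z_j')\beta=0$ in $\cA\otimes_R\cA$. So $f'(\vz')\beta=f'(\vz)\beta$ for every $f'\in\cA$. Write $\beta=\sum_ka_k\otimes b_k$ and apply $\rho$ to the second factor. We get $f'=\sum_ka_k\,\rho(b_kf')$. Thus $\mu_f$ is the sum of the maps $f'\mapsto a_k\,\rho(b_kff')$, and its trace is $\sum_k\rho(b_kfa_k)=\rho(fJ)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of part (b)]
For $1\le j\le Q$, put $p_j=\Tr(\mu_g^j)=\rho(g^jJ)$. Suppose that we take summand $l_i$ of \eqref{eq:geom} for each $i$. Their product with $g^jJ$ has $\vz$-degree at most $j\Delta-r-\sum_il_i$. So only choices with
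\begin{equation}\label{eq:trunc}
l_1+\dots+l_r\le j\Delta
\end{equation}
contribute to $p_j$. Put $L=Q\Delta+1$ and
\[
W=\prod_{i=1}^r\ \sum_{l=0}^{L-1}\lambda^l(g_i-x_i)^l\,z_i^{E(L-1-l)}.
\]
Then $p_j$ is the coefficient of $(z_1\cdots z_r)^{EL-1}$ in the polynomial $g^jJW$.

Write $\chi=\sum_{k=0}^Qc_k\,x_{r+1}^{Q-k}$. With a new variable $X$, we have
\[
\sum_kc_kX^k=\det(I-X\mu_g)=\sum_{l\ge0}\frac1{l!}\Bigl(-\sum_{j\ge1}\frac{\Tr(\mu_g^j)}{j}X^j\Bigr)^l.
\]
By \eqref{eq:trunc}, $p_j$ has $\vx$-degree at most $j\Delta$. So $c_k$ has $\vx$-degree at most $k\Delta$, and the annihilator $A$ of Lemma~\ref{lem:canny} has degree at most $Q\Delta$, as required.

To clear denominators, put $D=Q!$ and
\[
Y=-\sum_{j=1}^Q\frac Dj\,p_jX^j,\qquad Z=\sum_{l=0}^Q\frac D{l!}\,D^{Q-l}\,Y^l.
\]
For $k\le Q$, the coefficient of $X^k$ in $Z$ is $D^{Q+1}c_k$.

\begin{claim}
The polynomial $Z$ has a description of size $\pi^{[O(1)]}(w)$.
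\end{claim}

\begin{proof}
All the indices above have $w^{O(1)}$ bits. Each of the following five stages uses Lemma~\ref{lem:closure} a bounded number of times, each time on a whole indexed family.
\begin{enumerate}
\item Form the $g_i$ and their first partial derivatives. By Definition~\ref{def:explicit}, these are sums of monomials whose coefficients and exponents are computed by circuits of size $w^{O(1)}$.
\item Form the entries $\partial F_i/\partial z_j$, and then $J$ as a signed sum of products over all permutations.
\item Form the powers $g^j$ and $(g_i-x_i)^l$, then $W$, and then $g^jJW$. Extract the family $(p_j)_j$.
\item Form the integers $D$, $D/j$ and $D/l!$, each of which is the product of a subset of $\{1,\dots,Q\}$. Then form the powers of $D$.
\item Form $Y$, its powers, and $Z$.\qedhere
\end{enumerate}
\end{proof}

Discard the terms of $Z$ of $X$-degree above $Q$, and replace $X^k$ by $x_{r+1}^{Q-k}$. This gives a description of $D^{Q+1}\chi$. Hard-wiring the exponent of $\lambda$ to $\deg_\lambda\chi$ gives a description of $D^{Q+1}A$. By Lemma~\ref{lem:desc}, this annihilator has size at most $\pi^{[O(1)]}(w)$.
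\end{proof}

\section{Lower Bounds from Succinct Hitting Sets}\label{sec:lb}

\subsection{Explicit Maps with Hard Annihilators}

\begin{lemma}\label{lem:hard}
Suppose that $\VNP$-succinct hitting sets exist for $\VP$. Then there is an $\eta\in(0,1)$ such that, for infinitely many $w$, some $w$-explicit map has parameters satisfying $2^M>(M\Delta+1)^r$ and has no multilinear annihilator of size at most $2^{w^\eta}$. If the hitting sets exist for $\VPnb$, the word ``multilinear'' can be dropped.
\end{lemma}

\begin{proof}
Take $a=3$ in Definition~\ref{def:hs}, and let $b\ge1$ be a corresponding integer. Let $n$ be one of the infinitely many values with the hitting property, and assume that it is large.

Every polynomial with coefficient vector in $H_{\VNP}(n,b)$ can be written as a sum over exactly $n^b$ boolean variables, by adding dummy variables and rescaling. By Lemma~\ref{lem:univ}, it then has the form $\sum_{\vy}U(\vx,\vy,\zeta)$ for a fixed circuit $U$. The size and formal degree of $U$, and the number $r$ of its $\vz$-variables, are at most $\Delta:=n^{b'}$ for a constant $b'$. Put $M=\Delta^2$. For large $n$ we have $2^M>(M\Delta+1)^r$.

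Let $\nu=\lfloor n^\gamma\rfloor\le\min(n,d(n))$, so that $M\le2^\nu\le N$. For $1\le i\le M$, let $\mathbf a_i\in\bits^n$ have the binary expansion of $i-1$ in its first $\nu$ coordinates and zeros elsewhere. Define
\[
g_i(\vz)=\sum_{\vy\in\bits^{n^b}}U(\mathbf a_i,\vy,\vz),\qquad\cG=(g_1,\dots,g_M).
\]

We check that $\cG$ is explicit. Unfold $U$ into a formula. A parse tree keeps one child of each sum gate and all children of each product gate that it reaches. The polynomial $U$ is the sum, over all parse trees, of the product of their leaves. A parse tree has at most $\Delta$ leaves and depth at most $\Delta$, so it has a canonical encoding of polynomial length. Given $i$, $\vy$ and a string, one can check in polynomial time that the string encodes a parse tree and compute its monomial in $\vz$. Hence $\cG$ is $w$-explicit with $w=n^{b''}$, for a constant $b''$.

Let $\ell_i$ be the linear form on $\CC^N$ that sends the coefficient vector of $f$ to $f(\mathbf a_i)$. The forms $\ell_1,\dots,\ell_M$ are linearly independent, because multilinear polynomials in the first $\nu$ variables have degree at most $d(n)$ and take arbitrary values on the $\mathbf a_i$.

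Suppose that $A$ annihilates $\cG$ and has size at most $2^\nu$. Then $A(\ell_1,\dots,\ell_M)$ is nonzero and vanishes on $H_{\VNP}(n,b)$. Its size is at most $2^\nu+O(MN)\le N^3$. This contradicts the hitting property for $\VPnb$. If $A$ is multilinear, the degree is at most $M\le N$, which contradicts the hitting property for $\VP$. Finally, $\nu\ge w^\eta$ for $\eta=\gamma/(2b'')$ and large $n$.
\end{proof}

\subsection{Lower Bounds from Hitting Sets for \texorpdfstring{$\VP$}{VP}}

\TradeThm*

\begin{proof}
Apply Theorem~\ref{thm:ann}(a) to the maps of Lemma~\ref{lem:hard}. For infinitely many $w$ and all $k$, we get $\pi^{[ck]}(\tau_k(w^c))>2^{w^\eta}$. Take $h=w^c$ and $\varepsilon=\eta/c$.
\end{proof}

\MainThm*

\begin{proof}
Suppose that the first alternative fails. Then there is a $q\ge2$ with $\pi(n)\le2^{(\log n)^q}$ for all large $n$. By induction, $\log\pi^{[j]}(t)\le(\log t)^{q^j}$ for all $j$ and all large $t$. Theorem~\ref{thm:trade} gives an $\varepsilon\in(0,1)$ such that, for infinitely many $h$ and all $k\ge1$,
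\[
\log\tau_k(h)>h^{\varepsilon q^{-ck}}.
\]
Put $\delta=\varepsilon q^{-c}/2$, so that $\delta^k<\varepsilon q^{-ck}$ for all $k\ge1$.

Consider a uniform depth-$k$ family for the AND-OR tree, of size $T(m)$. There is a constant $C$ with $\tau_k(h)\le(\log T(2^h))^C$ for all large $h$. Hence, for infinitely many $m=2^h$,
\[
\log\log T(m)>\frac1C\,h^{\varepsilon q^{-ck}}>(\log m)^{\delta^k}.\qedhere
\]
\end{proof}

\FracCor*

\begin{proof}
Suppose that the tree has uniform circuits of depth $k$ and quasi-polynomial size. Then $\tau_k(h)$ is polynomially bounded, and hence bounded by a fixed iterate of $\pi$. By Theorem~\ref{thm:trade}, there is a $j$ such that $\pi^{[j]}(h)>2^{h^\varepsilon}$ for infinitely many $h$. For large such $h$, put $n=\lfloor h^\varepsilon\rfloor$. Then $h\le n^{2/\varepsilon}\le\pi^{[j']}(n)$ for a constant $j'$. So $\pi^{[j+j']}(n)>2^n$.
\end{proof}

\subsection{Lower Bounds from Hitting Sets for \texorpdfstring{$\VPnb$}{VPnb}}

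\NbThm*

\begin{proof}
The maps of Lemma~\ref{lem:hard} satisfy $2^M>2^r$, so Theorem~\ref{thm:ann}(b) applies to them. It gives $\pi^{[c]}(w)>2^{w^\eta}$ for infinitely many $w$. Fractionally exponential hardness follows as in the last step of the proof of Corollary~\ref{cor:frac}.
\end{proof}

\appendix

\section{Solutions modulo Small Primes}\label{sec:nt}

Here we prove Proposition~\ref{prop:mod}. We quote three results. The last two are classical and unconditional.

\begin{theorem}[{\cite[Corollary 19.2]{Liu26}}]\label{thm:liu}
There is an absolute constant $\theta\in[1/2,1)$ such that, for every number field $K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with $\Re s>\theta$.
\end{theorem}

\begin{lemma}[{\cite[Section 5]{LO77}}]\label{lem:LO}
Let $H\ge2$, and let $K$ be a number field with $[K:\QQ]\le H$ and $\ln|\operatorname{disc}K|\le H$. For real $t$, there are $O(H\ln(|t|+2))$ nontrivial zeros $\omega$ of $\zeta_K$ with $|\Im\omega-t|\le1$, counted with multiplicity. For $1/2\le\Re s\le2$ and $\Im s=t$,
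\[
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}=\sum_{|\Im\omega-t|\le1}\frac1{s-\omega}+O\bigl(H\ln(|t|+2)\bigr).
\]
\end{lemma}

\begin{lemma}[{\cite{Koi96}, \cite[Section 4]{Bur00}}]\label{lem:height}
A solvable system as in Proposition~\ref{prop:mod} has a solution with coordinates $v_i(\alpha)/\lambda$. Here $v_i\in\ZZ[X]$, $\lambda$ is a positive integer, and $\alpha$ is a root of an irreducible $f\in\ZZ[X]$. The degree of $f$, the bit lengths of its coefficients, and the bit length of $\lambda$ are at most $2^{w^{O(1)}}$.
\end{lemma}

\begin{lemma}\label{lem:prime}
Let $K$ and $H$ be as in Lemma~\ref{lem:LO}, and let $S$ be a set of at most $H$ primes. There are a prime $p\notin S$ with $p\le H^{O(1)}$ and a ring homomorphism $\mathcal O_K\to\FF_p$.
\end{lemma}

\begin{proof}
Put $\theta'=(1+\theta)/2$. By Theorem~\ref{thm:liu}, every point of the strip $\theta'\le\Re s\le2$ is at distance at least $\theta'-\theta$ from all zeros. Lemma~\ref{lem:LO} therefore shows that, throughout this strip,
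\[
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}=O\bigl(H\ln(|\Im s|+2)\bigr).
\]
For $x\ge2$, define the following sum over the nonzero prime ideals $\mathfrak p$ of $\mathcal O_K$:
\[
\Psi(x)=\sum_{\mathfrak p}\sum_{j\ge1}\ln(\mathrm N\mathfrak p)\,\max\Bigl(0,\,1-\frac{(\mathrm N\mathfrak p)^j}{x}\Bigr).
\]
By Mellin inversion, $\Psi(x)$ is the normalized contour integral of
\[
-\frac{\zeta_K'}{\zeta_K}(s)\,\frac{x^s}{s(s+1)}
\]
along the line $\Re s=2$. The bound above lets us move this line to $\Re s=\theta'$. The only pole crossed is $s=1$, with residue $x/2$. Hence
\[
\Psi(x)=x/2+O(Hx^{\theta'}).
\]

At most $H$ prime ideals lie above a rational prime, and each contributes at most $\ln x$ to $\Psi(x)$. Suppose that no prime $p\le x$ outside $S$ is the norm of a prime ideal. Then only primes in $S$ and primes at most $\sqrt x$ contribute, so
\[
\Psi(x)\le(H+\sqrt x)\,H\ln x.
\]
The two estimates contradict each other for $x=H^C$, where $C$ is a large absolute constant. So some $\mathfrak p$ has prime norm $p\le H^C$ with $p\notin S$. Reduction modulo $\mathfrak p$ is the required homomorphism.
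\end{proof}

\ModProp*

\begin{proof}
Take the solution given by Lemma~\ref{lem:height}. Let $a$ be the leading coefficient of $f$, and put $K=\QQ(\alpha)$. The number $a\alpha$ is an algebraic integer with minimal polynomial $a^{\deg f-1}f(X/a)$. The degree of this polynomial and the bit lengths of its coefficients are at most $2^{w^{O(1)}}$. Its discriminant is a nonzero multiple of $\operatorname{disc}K$. Hadamard's inequality, applied to the Sylvester matrix, gives $\ln|\operatorname{disc}K|\le2^{w^{O(1)}}$.

Let $S$ consist of the primes at most $2^w$ and the prime divisors of $a\lambda$. Apply Lemma~\ref{lem:prime} with $H=2^{w^{O(1)}}$. We get a prime $p$ with $2^w<p\le2^{w^{O(1)}}$ and a homomorphism $\mathcal O_K\to\FF_p$. Since $p\nmid a\lambda$, it extends to $\mathcal O_K[1/(a\lambda)]$. This ring contains the coordinates of the solution, and their images solve the system in $\FF_p$.
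\end{proof}

\end{document}
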